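\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The Hilbert ball without normal families]
{Characterization of the Hilbert ball without normal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\sl Kim and Krantz showed that a bounded convex domain in a separable
Hilbert space is biholomorphic to the ball if an automorphism orbit
accumulates at a strongly pseudoconvex boundary point. We give a short
proof that uses neither convexity nor separability. The biholomorphism
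is the sum of a telescoping series, which converges in norm because of
Parseval's identity.
\end{quote}

\section{Introduction}

The theorem of Wong [WON] and Rosay [ROS] says that a bounded domain in
$\CC^n$ is biholomorphic to the ball as soon as one automorphism orbit
accumulates at a strongly pseudoconvex boundary point. One can prove it
by Pinchuk's scaling method [PIN], or by measuring how well the domain is
approximated by balls, as in the work of Fridman [FRI] and of
Deng, Guan and Zhang [DGZ]. In either case Montel's theorem supplies
the biholomorphism.

Montel's theorem fails for maps into an infinite-dimensional space.
Kim and Krantz [KK] nevertheless obtained the result for bounded convex
domains in a separable Hilbert space. They took weak limits of the
scaling maps and of their inverses, and used a Gram--Schmidt process to
keep these limits from degenerating. Byun, Gaussier and Kim [BGK] then
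removed boundedness, and Kim and Ma [KM1] removed convexity.

The proof of Kim and Ma is the closest to ours. It starts from the weak
limit $\sigma$ of the Gram--Schmidt-adjusted scaling maps $\sigma_j$.
Estimates of the Kobayashi metric, polar decomposition, and a stable form
of the Schwarz lemma show that $\sigma\circ\sigma_j^{-1}$ is nearly
unitary. The contraction principle then shows that $\sigma$ is
bijective. (We refer to the arXiv versions of [KK] and [KM1]; we have
not seen the short sequel [KM2].)

In the present paper we compare each scaling map with the next one,
so that no limit is needed in advance. After unitary adjustments, the
successive differences decay geometrically. This eliminates the weak
normal families, the Gram--Schmidt process, and the estimates of the
Kobayashi metric. A single elementary inequality, \eqref{point} below,
gives both this decay and the localization of the automorphisms.

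The use of polar decomposition and the final contraction argument come
from [KM1]. Our estimate \eqref{step} is a quantitative version of
[KM1, Lemma 5.3], and estimates of that kind go back to Harris [HAR].
Localization by plurisubharmonic peak functions originates with
Sibony [SIB] and is used in [BGK]. We prove everything that we need
from these sources.

\section{Preliminaries}

Let $\cH$ be a complex Hilbert space, $\BB$ its open unit ball, and
$\Delta$ the open unit disc in $\CC$.

\subsection{Holomorphic mappings}

We use the Cauchy estimates, the holomorphy of locally uniform limits
(see [MUJ]), and the inverse function theorem. We also use the Schwarz
lemma: a holomorphic map $g$ from $r\BB$ or $r\Delta$ into $\BB$ with
$g(0)=0$ satisfies $\|g(x)\|\le\|x\|/r$ and $\|dg(0)\|\le 1/r$.

For a bounded holomorphic map $h(\zeta)=\sum c_n\zeta^n$ from $\Delta$
into $\cH$, Parseval's identity reads
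$$
\|h\|_2^2:=\sup_{0<t<1}\frac1{2\pi}\int_0^{2\pi}\|h(te^{i\theta})\|^2\,d\theta
=\sum_{n=0}^\infty\|c_n\|^2 .
$$
The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{point}
\|h(\zeta)\|\le\frac{\|h\|_2}{\sqrt{1-|\zeta|^2}} .
\end{equation}

\subsection{$C^2$ smoothness}

A function is $C^2$ if it is twice continuously Fr\'echet
differentiable. This is the regularity behind the uniform Taylor
estimates in [KK, \S\S6.1--6.2]. The definition printed in [KK, \S2.1]
asks only that the directional derivatives be jointly continuous in the
point and the directions. The theorem of [KK] cannot be read in that
weaker sense, because it is then false. We give a bounded convex
counterexample in Section 7, which is independent of the proof.

\subsection{Strong pseudoconvexity}

Let $\Omega\subset\cH$ be a domain and let $p\in\partial\Omega$. Suppose
that $\Omega=\{\rho<0\}$ near $p$, where $\rho$ is a real $C^2$ function
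with $d\rho(p)\ne0$. Write $D\rho$ for the complex linear part of
$d\rho$, so that $d\rho=2\Re D\rho$. Taylor's formula gives
$$
\rho(p+v)=2\Re\big(D\rho(p;v)+Q(v)\big)+\Lambda(v,v)+o(\|v\|^2),
$$
where $Q$ is a bounded complex quadratic form and $\Lambda$ is a bounded
Hermitian form, the \emph{Levi form}. As in [KK], the point $p$ is
\emph{strongly pseudoconvex} if $\rho$ can be chosen so that
$\Lambda(v,v)\ge C\|v\|^2$ on $\cH$ for some $C>0$.

In that case an affine change of coordinates makes $p=0$ and
$\Lambda(v,v)=\|v\|^2$. Split $\cH=\CC\oplus\cH'$ orthogonally, writing
$z=(z_1,z')$, so that $D\rho(0;z)=cz_1$ with $c>0$. Replacing $\Omega$ by
$c^{-1}\Omega$ and $\rho(z)$ by $c^{-2}\rho(cz)$, we obtain
\begin{equation}\label{normal}
\rho(z)=2\Re P(z)+\|z\|^2+o(\|z\|^2),\qquad P(z)=z_1+Q(z).
\end{equation}

\section{Main Theorem}

\begin{theorem}\label{main} \sl
Let $\Omega$ be a bounded domain in a complex Hilbert space $\cH$, and
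let $p\in\partial\Omega$. Suppose that
\begin{itemize}
\item[(1)] $\partial\Omega$ is $C^2$ near $p$ and strongly pseudoconvex
at $p$;
\item[(2)] $\|f_j(q)-p\|\to0$ for some $q\in\Omega$ and some sequence
$f_j\in\Aut(\Omega)$.
\end{itemize}
Then there is a biholomorphic map of $\Omega$ onto $\BB$.
\end{theorem}

Theorem 3.1 of [KK] is the case of convex $\Omega$ and separable $\cH$.
In Sections 4--6 we assume the hypotheses above, with $p=0$ and with
$\rho$ as in \eqref{normal}.

\section{Localization}

In place of a compact exhaustion we use the increasing family of sets
$$
K_r=\{h(\zeta)\mid h:\Delta\to\Omega\text{ holomorphic},\
h(0)=q,\ |\zeta|<r\},\qquad 0<r<1 .
$$
They cover $\Omega$. Indeed, by Bernstein approximation, $q$ can be
joined to any $z\in\Omega$ by a polynomial path $[0,1]\to\Omega$. The
polynomial maps a thin open rectangle containing $[0,1]$ into $\Omega$,
and we compose it with a Riemann map of $\Delta$ onto this rectangle
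fixing $0$.

If $\tau:t\BB\to\Omega$ is holomorphic and $\tau(0)=q$, then the discs
$\zeta\mapsto\tau(t\zeta e)$ with $\|e\|=1$ show that
\begin{equation}\label{ball}
\tau(rt\BB)\subset K_r .
\end{equation}

\begin{lemma}\label{local} \sl
The maps $f_j$ converge to $0$ uniformly on each $K_r$.
\end{lemma}

\begin{proof}
By \eqref{normal} there is $R>0$ such that $4\Re P(z)\le-\|z\|^2$ on
$\Omega\cap2R\BB$. Put $\varphi=\max(4\Re P,-R^2)$ on this set, and
$\varphi=-R^2$ on the rest of $\Omega$. Then $\varphi=-R^2$ wherever
$\|z\|\ge R$, so $\varphi$ is continuous and plurisubharmonic. Also
$\varphi(z)\to0$ as $z\to0$, and $\varphi(z)\le-\min(\|z\|^2,R^2)$.
Since $\Omega$ is bounded, there is $C>0$ with
$\|z\|^2\le-C\varphi(z)$ on $\Omega$.

Let $h:\Delta\to\Omega$ be holomorphic with $h(0)=q$. The sub-mean value
inequality for $\varphi\circ f_j\circ h$ gives
$$
\|f_j\circ h\|_2^2\le-C\varphi(f_j(q)).
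$$
The right side is independent of $h$ and tends to $0$. Now apply
\eqref{point}.
\end{proof}

\section{The Scaling Process}

\subsection{Scaling at an interior point}

We center the scaling at a point of the domain itself. Then it does not
matter whether the orbit approaches the boundary tangentially.

\begin{lemma}\label{scale} \sl
For each $r\in(0,1)$ there is an open neighborhood $U$ of $0$ with the
following property. For every $a\in\Omega$ close enough to $0$, there is
a biholomorphic map $\Phi$ of $\Omega\cap U$ onto an open set such that
$$
\Phi(a)=0\qquad\text{and}\qquad r\BB\subset\Phi(\Omega\cap U)\subset\BB .
$$
\end{lemma}

\begin{proof}
The statement is local, and the differential of $z\mapsto(P(z),z')$ at
$0$ is the identity. Using this map as a chart, we may assume that $Q=0$.
Thus $D\rho(0;v)=v_1$ and $d^2\rho(0;v,v)=2\|v\|^2$.

Define $\epsilon\in(0,1)$ by $r^2=(1-\epsilon)/(1+\epsilon)$. For
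$a\in\Omega$ near $0$, put $\delta=-\rho(a)>0$ and introduce the affine
coordinates
$$
u=(u_1,u')=\big(D\rho(a;z-a),\,z'-a'\big).
$$
As $a\to0$, we have $\delta\to0$, and the linear part of $z\mapsto u$
tends to the identity in norm. By Taylor's formula at $a$ and the
continuity of $d^2\rho$ at $0$, there is a ball $U$ about $0$ such that,
for all $a\in\Omega\cap U$ and $z\in U$, we have $\delta\le\epsilon$ and
\begin{equation}\label{taylor}
(1-\epsilon)\|u\|^2\le\rho(z)-(2\Re u_1-\delta)\le(1+\epsilon)\|u\|^2 .
\end{equation}

Define
$$
w=\Phi(z)=\frac{\big(u_1,\ \sqrt{(1-\epsilon)\delta}\;u'\big)}{\delta-u_1}.
$$
This maps $\{u_1\ne\delta\}$ biholomorphically onto $\{w_1\ne-1\}$, with
inverse
\begin{equation}\label{inverse}
u=\frac{\big(\delta w_1,\ \sqrt{\delta/(1-\epsilon)}\;w'\big)}{1+w_1}.
\end{equation}
With $\lambda=|1+w_1|^2/\delta$, formula \eqref{inverse} gives
$$
\lambda(2\Re u_1-\delta)=|w_1|^2-1,\qquad
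\lambda\|u\|^2=\delta|w_1|^2+\frac{\|w'\|^2}{1-\epsilon}.
$$
Substitute these into \eqref{taylor}. Since
$1+(1+\epsilon)\delta\le1+2\epsilon\le r^{-2}$, we get
\begin{equation}\label{squeeze}
\|w\|^2-1\le\lambda\rho(z)\le r^{-2}\|w\|^2-1
\qquad(z\in U,\ u_1\ne\delta).
\end{equation}

If $z\in\Omega\cap U$, then $2\Re u_1<\delta$ by \eqref{taylor}. So
$\Phi(z)$ is defined, and it lies in $\BB$ by \eqref{squeeze}.
Conversely, \eqref{inverse} shows that $\|u\|=O(\sqrt\delta)$ uniformly
for $w\in r\BB$. Hence $\Phi^{-1}(r\BB)\subset U$ once $a$ is close
enough to $0$. By \eqref{squeeze}, $\rho<0$ on this set.
\end{proof}

\subsection{Large balls in the domain}

\begin{proposition}\label{large} \sl
For each $r\in(0,1)$ there are an open set $W$ with
$K_{r^3}\subset W\subset K_r$ and a biholomorphic map of $W$ onto $\BB$
that sends $q$ to $0$.
\end{proposition}

\begin{proof}
Take $U$ from Lemma \ref{scale}. Fix $j$ so large that this lemma
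applies to $a=f_j(q)$ and, by Lemma \ref{local}, that
$f_j(K_r)\subset U$. Then $F=\Phi\circ f_j$ maps an open subset of
$\Omega$ containing $K_r$ biholomorphically onto a set between $r\BB$ and
$\BB$, and $F(q)=0$. Let $W=F^{-1}(r^2\BB)$, which $r^{-2}F$ maps onto
$\BB$.

By \eqref{ball}, with $\tau=F^{-1}$ and $t=r$, we have $W\subset K_r$.
If $h:\Delta\to\Omega$ is holomorphic and $h(0)=q$, then $F\circ h$ maps
$r\Delta$ into $\BB$. By the Schwarz lemma it maps $r^3\Delta$ into
$r^2\BB$. Thus $K_{r^3}\subset W$.
\end{proof}

\section{Convergence of the Scaling Sequence}

\subsection{Adjustment by unitary operators}

Put $r_\nu=\exp(-4^{-\nu})$ for $\nu\ge1$. Proposition \ref{large}, with
$r=r_{\nu+1}$, gives biholomorphic maps
$$
\sigma_\nu:\Omega_\nu\to\BB,\qquad\sigma_\nu(q)=0,\qquad
K_{r_\nu}\subset\Omega_\nu\subset K_{r_{\nu+1}} .
$$
The open sets $\Omega_\nu$ increase to $\Omega$. Hence
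$g_\nu=\sigma_{\nu+1}\circ\sigma_\nu^{-1}$ maps $\BB$ into $\BB$ and
fixes $0$. By \eqref{ball},
$\sigma_{\nu+1}^{-1}(r_\nu\BB)\subset\Omega_\nu$, so $g_\nu^{-1}$ maps
$r_\nu\BB$ into $\BB$. The invertible operator $A_\nu=dg_\nu(0)$
therefore satisfies $\|A_\nu^{-1}\|\le1/r_\nu$.

For $\nu=1,2,\dots$ in turn, compose $\sigma_{\nu+1}$ with the inverse of
the unitary factor in the polar decomposition of $A_\nu$. This preserves
the properties above and makes every $A_\nu$ positive. Consequently
$A_\nu\ge r_\nu I$.

Let $e$ be a unit vector. Subtracting $\zeta e$ from $g_\nu(\zeta e)$
changes only the coefficient of $\zeta$, which is $A_\nu e$. So
Parseval's identity in the variable $\zeta$ gives
$$
\|g_\nu(\zeta e)-\zeta e\|_2^2
=\|g_\nu(\zeta e)\|_2^2-2\langle A_\nu e,e\rangle+1
\le2(1-r_\nu)\le4^{1-\nu}.
$$
By \eqref{point},
\begin{equation}\label{step}
\|g_\nu(x)-x\|\le\frac{2^{1-\nu}}{\sqrt{1-\|x\|^2}}\qquad(x\in\BB).
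\end{equation}

\subsection{Proof of the Main Theorem}

Let $z\in\Omega_m$. Since $\sigma_{\nu+1}(z)=g_\nu(\sigma_\nu(z))$ for
$\nu\ge m$, the Schwarz lemma shows that $\|\sigma_\nu(z)\|$ is
nonincreasing in $\nu$. Hence \eqref{step} yields
$$
\sum_{\nu=m}^\infty\|\sigma_{\nu+1}(z)-\sigma_\nu(z)\|
\le\frac{2^{2-m}}{\sqrt{1-\|\sigma_m(z)\|^2}} .
$$
Thus $\sigma_\nu$ converges in norm, locally uniformly, to a holomorphic
map $\sigma$ on $\Omega$. Its values lie in $\BB$, because
$\|\sigma\|\le\|\sigma_m\|$ on $\Omega_m$. The same estimate shows that
$$
\sigma\circ\sigma_m^{-1}(x)=x+E_m(x),\qquad
\|E_m(x)\|\le\frac{2^{2-m}}{\sqrt{1-\|x\|^2}}\qquad(x\in\BB).
$$
By the Cauchy estimates, for each $t<1$ we have $\|dE_m\|\le\frac12$ on
$t\overline\BB$ when $m$ is large. Then $\sigma\circ\sigma_m^{-1}$ is
injective on $t\BB$ and has invertible differential there.

Since $\|\sigma_m(z)\|$ is nonincreasing, any two points of $\Omega$ lie
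in $\sigma_m^{-1}(t\BB)$ for a fixed $t<1$ and all large $m$. So
$\sigma$ is injective, and its differential is everywhere invertible.

Finally, let $\|y\|<t<1$. For large $m$, the map $x\mapsto y-E_m(x)$ is
a contraction of $t\overline\BB$ into itself. Its fixed point $x$
satisfies $\sigma(\sigma_m^{-1}(x))=y$. Hence $\sigma:\Omega\to\BB$ is
bijective, and it is biholomorphic by the inverse function theorem.
\qed

\section{Concluding Remarks}

Boundedness of $\Omega$ was used only in Lemma \ref{local}. The norm
continuity of $d^2\rho$ was used only at $p$, but it cannot be dropped.
Call a function \emph{directionally $C^2$} if its first and second
directional derivatives exist and are jointly continuous in the point
and the directions. The following example justifies the convention of
Section 2.2.

\begin{proposition} \sl
There is a bounded convex domain in $\CC\oplus\ell^2(\ZZ)$ that is not
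biholomorphic to $\BB$, although an automorphism orbit accumulates at a
point near which the boundary is directionally $C^2$ and strongly
pseudoconvex.
\end{proposition}

\begin{proof}
\emph{An unbounded model.}
Fix a smooth radial function $\chi:\CC\to[0,\infty)$ that is positive
exactly when $1<|\zeta|<2$. For small $\epsilon>0$, put
$$
\eta(z)=\sum_{n\in\ZZ}4^{-n}\chi(2^nz_n),\qquad
\psi(z)=\|z\|^2+\epsilon\eta(z),
$$
and let $M=\{(w,z)\in\CC\oplus\ell^2(\ZZ)\mid\Re w>\psi(z)\}$.
The $n$th term of $\eta$ vanishes near $z_n=0$, and its second
derivatives are bounded independently of $n$. By dominated convergence,
$\eta$ is directionally $C^2$, with
\begin{equation}\label{eta}
\|d^k\eta(z)\|\le C\|z\|^{2-k}\qquad(k=0,1,2).
\end{equation}
In particular, $\psi$ is convex for small $\epsilon$. The invertible
linear map $f(w,z)=(w/4,(z_{n-1}/2)_n)$ divides $\psi(z)-\Re w$ by $4$.
So $f\in\Aut(M)$, and its iterates send $(1,0)$ toward the boundary
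point $(0,0)$.

\smallskip
\emph{A bounded convex copy.}
We use a change of variables suggested by the Roper--Suffridge
extension [RS], namely $s=(1+w)^{-1/2}$ and $b=s^{7/4}z$. Write
$s=re^{i\theta}$. Then $M$ becomes $\Omega=\{\Re s>0,\ \Theta<0\}$, where
$$
\Theta(s,b)=\Gamma(r,b)+r^3-r\cos2\theta,\qquad
\Gamma(r,b)=r^3\psi(r^{-7/4}b).
$$
On $\Omega$ we have $r<1$ and $\|b\|<1$. The orbit now accumulates at
$p=(1,0)$, where $\partial\Theta/\partial r=2$.

By \eqref{eta}, the second derivative of $\Gamma$ at $t=0$ along the line
$t\mapsto(r(1+\alpha t),\,r^{7/4}(z+tv))$ is
$$
r^3\Big[\tfrac34\alpha^2\|z\|^2-2\alpha\Re\langle z,v\rangle+2\|v\|^2
+O(\epsilon)\big(\alpha^2\|z\|^2+\|v\|^2\big)\Big].
$$
For small $\epsilon$ this is at least $\frac14r^3\|v\|^2$. Similarly,
$r\Gamma_r=r^3(-\frac12+O(\epsilon))\|z\|^2\ge-\Gamma$.
Where $\Theta\le0$ we have $0\le\Gamma\le r\cos2\theta$, and hence
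$\Gamma_r+3\cos2\theta\ge0$. At such points, differentiation along a real
line with velocity $(\dot s,\dot b)$ gives
\begin{align*}
\ddot\Theta&=d^2\Gamma\big((\dot r,\dot b),(\dot r,\dot b)\big)+6r\dot r^2
+(\Gamma_r+3r^2+3\cos2\theta)\,r\dot\theta^2\\
&\ge\tfrac14r^{-1/2}\|\dot b\|^2+3r|\dot s|^2 .
\end{align*}
Thus $\partial\Omega$ is strongly pseudoconvex near $p$, and $\Theta$ is
convex on every segment contained in $\Omega$.

The pairs of points joined by a segment in $\Omega$ form a nonempty open
subset of the connected set $\Omega\times\Omega$. This subset is also
relatively closed. Indeed, on such a segment $\Theta$ is at most its
larger endpoint value, and for $c>0$ the set $\{\Theta\le-c\}$ is closed
in the whole space, since $\Re s\ge r\cos2\theta\ge c$ on it.
Therefore $\Omega$ is convex.

\smallskip
\emph{The model is not a ball.}
Recall that $\Aut(\BB)$ is transitive and that its elements fixing $0$
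are unitary [FV, Chapter VI]. Suppose that $F:\BB\to M$ is biholomorphic.
We may assume $F(0)=(1,0)$. The rotations $(w,z)\mapsto(w,e^{it}z)$ pull
back to unitary operators, which are conjugate to them by $dF(0)$. After
a unitary change of variables in $\BB$, the map $F$ therefore commutes
with these rotations. Expanding in the second variable, we find
$$
F(x_1,x')=(g(x_1),A(x_1)x'),
$$
with $g$ injective and $A(x_1)$ linear. So the fiber $\{\psi<4\}$ of $M$
over $w=4$ is the open ball of radius $2$ for some Hilbert norm $N$.

The standard basis vectors satisfy $\psi(2e_n)=4$, so $N(e_n)=1$ by the
convexity of $\psi$. But $\psi(\sqrt2(e_0\pm e_1))>4$, so
$N(e_0\pm e_1)^2>2$ for both signs. This contradicts the parallelogram
law.
\end{proof}

\end{document}
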